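\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent{\bf Proof:~~}}{\hspace*{\fill}$\Box$\smallskip}
\newcommand{\xhdr}[1]{\smallskip {\bf #1.}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Procrastination and Fan Minors: A Proof by Coin Flipping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
People who give extra weight to today's effort can end up paying far more for a task than they need to. Kleinberg and Oren modeled this behavior as a walk through a graph, and proved that an exponentially large loss is possible only when the graph has a large fan as a minor. Tang, Teng, Wang, Xiao, and Xu later found the exact dependence of the loss on the size of the fan.

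We give one short proof of both theorems. It follows a random path that copies the biased agent or moves optimally, according to a coin flipped at each node. A telescoping sum shows that the agent's costs, weighted by the chance that the random path visits them, total at most the optimal cost. In a graph with no large fan, none of these chances is small.
\end{abstract}

\section{Introduction}

A long series of decisions, each of which looks sensible on the day it is made, can add up to a very poor plan. A standard explanation in behavioral economics is {\em present bias}: a cost that must be paid now looms larger than the same cost paid later \cite{akerlof,laibson}. The bias may be mild and its cumulative effect still enormous, so one would like to know which features of a task allow the damage to accumulate.

\xhdr{A Basic Example}
Suppose that a homeowner must repair a leaking roof during one of the next $k$ weeks, and that each week of delay raises the price by half. She counts this week's expenses in full, but multiplies all later ones by $\beta = 1/2$. Next week's repair then always appears to cost three quarters as much as this week's. So she waits until the last week, and pays $(3/2)^{k-1}$ times the original price.

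Her options can be drawn as a {\em fan}: a path with one node for each week, together with a node for the repaired roof that is adjacent to all of them. This is a version of Akerlof's procrastination story \cite{akerlof}, with the growing costs introduced by Kleinberg and Oren \cite{ko}.

\xhdr{Fans and the Cost Ratio}
In the model of \cite{ko}, a task is an arbitrary directed acyclic graph with edge costs, and the {\em cost ratio} compares the path taken by a present-biased agent to a shortest path. The main theorem there says that the example is unavoidable: if the ratio is exponential in the number of nodes, then the graph has a fan minor of linear size. The proof locates one expensive edge by averaging, sorts the nodes into ranks by their rounded logarithmic distance to the goal, and shows that the agent passes through every rank on the way to that edge. It then checks that shortest paths from the last node of each rank avoid the relevant part of the agent's route.

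Tang et al.\ \cite{tang} obtained a sharp bound, answering a question from \cite{ko}. Their approach is to bound the optimal cost from below by a weighted sum of the agent's costs, and then to show that every weight is large. The weights come from a pair of coupled recurrences, which distinguish three ways in which a shortest path can rejoin the agent's route. In the arXiv version, the analysis consists of an inductive expansion of the optimal cost and three auxiliary lemmas. These two proofs are the only ones we know of.

\xhdr{The present work: A random path}
We prove the sharp bound by observing that suitable weights need not be computed at all, because they can be taken to be probabilities. Imagine a traveler who, at every node of the graph, makes the biased move with probability $\beta$ and the optimal move otherwise. We weight each of the agent's steps by the probability that the traveler visits the node where that step begins. Two facts are then needed.
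\begin{enumerate}
\item The weighted costs sum to at most the optimal cost, since the traveler's progress toward the goal telescopes.
\item Each weight is large. To miss a node on the agent's route, the traveler must escape from the route earlier, and the places where escape is possible form a fan.
\end{enumerate}
There are no ranks, recurrences, or cases, and we never examine how a shortest path meets the agent's route. The theorem of Kleinberg and Oren follows by taking a logarithm.

The plan of bounding a weighted sum is due to Tang et al., and our inequality (\ref{eq:step}) is a one-edge form of their basic inequality. Forming a fan from segments of the agent's route and a hub containing the goal is due to Kleinberg and Oren, and the telescoping step is a standard potential argument. Our contribution is the random path, together with its analysis through the points of escape. Randomness has appeared in this model before as a feature of the agent, in the level of bias \cite{gravin} or in the breaking of ties \cite{dementiev}; our coins are only a device in the proof.

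\section{Task Graphs and Their Fans}

Let $G$ be a directed acyclic graph on $n$ nodes, with non-negative edge costs $c(v,w)$, a start node $s$, and a goal $t \neq s$. As in \cite{ko}, we discard all nodes that lie on no $s$-$t$ path. Write $d(v)$ for the cost of a shortest $v$-$t$ path. Fix a bias parameter $\beta \in (0,1)$, and let $b = 1/\beta$. (For $\beta = 1$ the agent follows a shortest path and there is nothing to prove.)

At each node $v \neq t$ we select two out-neighbors, which may coincide:
\begin{itemize}
\item the {\em agent's move} $a(v)$, which minimizes $c(v,w) + \beta d(w)$ over out-neighbors $w$;
\item an {\em optimal move} $o(v)$, which satisfies $c(v,o(v)) + d(o(v)) = d(v)$.
\end{itemize}
The agent follows the path $P = (s, a(s), a(a(s)), \ldots, t)$. Since it visits no node twice, this description covers every way of breaking ties. We write $c(P)$ for the total cost of $P$; when $d(s) > 0$, the cost ratio is $c(P)/d(s)$.

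\xhdr{Fan minors}
Let $\sigma(G)$ be the undirected graph underlying $G$. The fan $\F_k$ consists of a path on $k$ nodes and one further node adjacent to all $k$ of them. Thus $\sigma(G)$ has an {\em $\F_k$-minor} if it has disjoint connected node sets $S_1, \ldots, S_k, T$ such that some edge joins $S_i$ to $S_{i+1}$ for each $i < k$, and some edge joins $S_i$ to $T$ for each $i \leq k$. Any single edge gives an $\F_1$-minor.

\section{The Cost Ratio: A Bound Via Coin Flips}

\xhdr{The example to be matched}
We begin with the construction of \cite{ko}, which shows what bound to aim for. Take a path $s = v_0, v_1, \ldots, v_{k-1}$ of zero-cost edges, and join each $v_i$ to $t$ by an edge of cost $b^i$. The underlying graph is $\F_k$, and $d(v_i) = b^i$. For $i < k-1$, finishing from $v_i$ and waiting both have perceived cost $b^i$. An agent who breaks ties by waiting therefore has cost ratio $b^{k-1}$. Replacing $b^i$ by $\mu^i$, with $\mu$ slightly below $b$, removes the ties and gives nearly the same ratio.

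\xhdr{The Upper Bound}
No graph does worse than the largest fan it contains.

\begin{theorem}[Tang et al.\ \cite{tang}]
\label{thm:sharp}
Let $k$ be the largest integer for which $\sigma(G)$ has an $\F_k$-minor. Then $c(P) \leq b^{k-1} d(s)$.
\end{theorem}

\begin{proof}
At every node $v \neq t$ of $G$, independently flip a coin that shows heads with probability $\beta$. Set $w(v) = a(v)$ on heads and $w(v) = o(v)$ on tails, and let $R = (s, w(s), w(w(s)), \ldots, t)$ be the resulting random path. We make two claims about $R$.

\begin{quote}
{\em (A) \quad $\displaystyle \sum_{v \neq t} \Pr[v \in R] \cdot c(v,a(v)) \leq d(s)$.}
\end{quote}

The agent likes $a(v)$ at least as well as $o(v)$, so
$$c(v,a(v)) + \beta d(a(v)) \;\leq\; c(v,o(v)) + \beta d(o(v)) \;=\; d(v) - (1-\beta)\, d(o(v)).$$
In terms of the coin at $v$, this says
\begin{equation}
c(v,a(v)) \leq \E\big[d(v) - d(w(v))\big].
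\label{eq:step}
\end{equation}
Whether $R$ reaches $v$ does not depend on the coin at $v$. Hence multiplying (\ref{eq:step}) by $\Pr[v \in R]$ and summing over $v$ bounds the left side of (A) by the expectation of $\sum_{v \in R - \{t\}} \big(d(v) - d(w(v))\big)$. This sum always telescopes to $d(s)$, which proves (A).

\begin{quote}
{\em (B) \quad $\Pr[v \in R] \geq \beta^{k-1}$ for every node $v \neq t$ of $P$.}
\end{quote}

Let $Q$ be the part of $P$ from $s$ to $v$ inclusive, and let $T$ be the component containing $t$ after the nodes of $Q$ are deleted from $\sigma(G)$. Call a node of $Q$ an {\em exit} if it has a neighbor in $T$. On any $s$-$t$ path, the last node belonging to $Q$ is an exit, since the rest of the path lies in $T$. In particular, $v$ is an exit. Cutting $Q$ just after each exit gives one segment per exit, and these segments together with $T$ form a fan minor. So there are at most $k$ exits.

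With probability at least $\beta^{k-1}$, then, every exit other than $v$ shows heads. When this happens, none of those exits can be the last node of $R$ in $Q$, because the agent's move from it stays in $Q$. That last node must therefore be $v$, which proves (B).

Keeping only the nodes of $P$ in (A) and applying (B), we get $\beta^{k-1} c(P) \leq d(s)$.
\end{proof}

In particular, a graph with no $\F_j$-minor has cost ratio at most $\beta^{2-j}$, which is how the result is stated in \cite{tang}. We also obtain Theorem 3.1 of \cite{ko}, with explicit constants.

\begin{corollary}[Kleinberg and Oren \cite{ko}]
Given $\lambda > 1$, set $n_0 = 1$ and $\eps = \log_b \lambda > 0$. Whenever $G$ has $n \geq n_0$ nodes and cost ratio greater than $\lambda^n$, the graph $\sigma(G)$ has an $\F_k$-minor with $k \geq \eps n$.
\end{corollary}

\begin{proof}
With $k$ as in Theorem \ref{thm:sharp}, we have $b^{k-1} \geq c(P)/d(s) > \lambda^n = b^{\eps n}$.
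\end{proof}

\section{Further Directions: Bias That Varies Along the Way}

The proof never compares the coins at different nodes, so it also applies to an agent whose self-control depends on its circumstances. Suppose that each node $v \neq t$ has its own parameter $\beta_v \in (0,1]$, and that $a(v)$ minimizes $c(v,w) + \beta_v d(w)$. However long the agent's path is, only its $k-1$ most biased moments enter the bound.

\begin{proposition}
\label{prop:vary}
With $k$ as in Theorem \ref{thm:sharp}, we have
$$c(P) \leq d(s) \cdot \max_X \prod_{u \in X} \beta_u^{-1},$$
where $X$ ranges over sets of at most $k-1$ nodes of $P - \{t\}$.
\end{proposition}

\begin{proof}
Let the coin at $v$ show heads with probability $\beta_v$. Inequality (\ref{eq:step}) follows as before with $\beta_v$ in place of $\beta$, so (A) still holds. The argument for (B) gives $\Pr[v \in R] \geq \prod_{u \in X} \beta_u$, where $X$ is the set of exits other than $v$, and $|X| \leq k-1$. Substituting into (A) gives the bound.
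\end{proof}

\section{Conclusion and Open Questions}

The parameter $\beta$ enters the model as a discount on the future. Reading it as the probability of following the agent explains why fans govern the cost ratio: to keep a traveler on course, it is enough to win one coin flip at each exit, and many exits make a large fan. We close with two questions that this view suggests.
\begin{enumerate}
\item Proposition \ref{prop:vary} is a worst-case statement about the parameters $\beta_v$. If they are drawn independently from a fixed distribution, as in \cite{gravin}, what is the largest expected cost ratio among graphs with no $\F_k$-minor?
\item An instance can have cost ratio close to $b^{k-1}$ only if both (A) and (B) are nearly tight on the steps that carry most of the agent's cost. Can this be turned into a structural description of the nearly extremal instances?
\end{enumerate}

\begin{thebibliography}{9}

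\bibitem{akerlof}
George~A. Akerlof.
\newblock Procrastination and obedience.
\newblock {\em American Economic Review: Papers and Proceedings}, 81(2):1--19, 1991.

\bibitem{dementiev}
Yuriy Dementiev, Fedor~V. Fomin, and Artur Ignatiev.
\newblock Inconsistent planning: When in doubt, toss a coin!
\newblock arXiv:2112.03329, 2021.

\bibitem{gravin}
Nick Gravin, Nicole Immorlica, Brendan Lucier, and Emmanouil Pountourakis.
\newblock Procrastination with variable present bias.
\newblock In {\em Proc. 17th ACM Conference on Economics and Computation}, 2016.
\newblock arXiv:1606.03062.

\bibitem{ko}
Jon Kleinberg and Sigal Oren.
\newblock Time-inconsistent planning: A computational problem in behavioral economics.
\newblock In {\em Proc. 15th ACM Conference on Economics and Computation}, 2014.
\newblock arXiv:1405.1254. Also in {\em Communications of the ACM}, 61(3), 2018.

\bibitem{laibson}
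David Laibson.
\newblock Golden eggs and hyperbolic discounting.
\newblock {\em Quarterly Journal of Economics}, 112(2):443--478, 1997.

\bibitem{tang}
Pingzhong Tang, Yifeng Teng, Zihe Wang, Shenke Xiao, and Yichong Xu.
\newblock Computational issues in time-inconsistent planning.
\newblock In {\em Proc. 31st AAAI Conference on Artificial Intelligence}, 2017.
\newblock arXiv:1411.7472.

\end{thebibliography}

\end{document}
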